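\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\RR}{\mathcal{R}}

\title{Rational Stone-Weierstrass targets\\ of every simply connected homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a simply connected finite complex and let $d$ be a natural number. We construct a compact non-singular rational real variety $Y$ which has the homotopy type of $K$ below degree $d$, and for which the relative Stone-Weierstrass theorem holds with no homotopy condition: every continuous mapping into $Y$ from a compact variety of dimension at most $d$ is a limit of regular mappings, and the approximation can be made exact along any subvariety on which the mapping is already regular.
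\end{abstract}

\section{Introduction}
Real affine varieties and regular mappings are understood in the sense of \cite{BCR}. Varieties may be singular and reducible. We write $\RR(X)$ for the ring of regular functions on $X$ and $\R(X)$ for its function field. An irreducible variety is \emph{rational} if its function field is purely transcendental over $\R$. A mapping is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$.

Our starting point is the following theorem of Banecki. It is proved in \cite[Theorems 1.3 and 1.5]{SW} for uniformly retract rational targets, and these include all non-singular rational varieties by \cite{URR}.

\begin{thm}[Banecki]\label{banecki}
Let $Y$ be a non-singular rational variety, $X$ a compact variety, and $Z\subset X$ a Zariski closed set. Let $f:X\to Y$ be a continuous mapping such that
\begin{enumerate}
\item $f$ is homotopic to a regular mapping,
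\item $f|_Z$ is regular.
\end{enumerate}
Then $f$ is a uniform limit of regular mappings equal to $f$ on $Z$. If $X$ and $Z$ are non-singular and $f$ is smooth, the same holds in the $\mathcal C^\infty$ topology.
\end{thm}

The first condition has no counterpart in the classical Stone-Weierstrass theorem, and it is usually hard to verify. It holds automatically when $X$ is a non-singular curve \cite{BK}; see \cite{BW} for more general targets, and \cite{Htpy} for mappings defined on spheres. It already fails for surfaces and the simplest targets. For instance, all regular mappings $\s^1\times\s^1\to\s^2$ are null homotopic \cite[Chapter 13]{BCR}. It is natural to ask whether such failures are forced by the homotopy type of the target, or only by its algebraic structure. We show that the condition can be removed altogether, in any given range of dimensions, for the following class of homotopy types.

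\begin{defi}
A finite connected CW complex is \emph{admissible} if it is homotopy equivalent to the last term of a sequence $K_0,\dots,K_n$, where $K_0$ is a point and $K_{i+1}$ is the mapping cone of a mapping $R_i\to K_i$ which vanishes on reduced homology with coefficients in $\Zt$. Here the $R_i$ are non-empty finite complexes.
\end{defi}

\emph{Every simply connected finite complex is admissible} (Observation \ref{sc}). So is every finite connected complex whose cellular differential vanishes modulo $2$, such as a closed surface, a torus or a real Grassmannian.

\begin{thm}\label{main}
Let $K$ be an admissible complex and let $d\geq1$. There exist a compact non-singular rational variety $Y$ and a $d$-connected mapping $K\to Y$ with the following property.

Let $X$ be any compact variety of dimension at most $d$, let $Z\subset X$ be Zariski closed, and let $f:X\to Y$ be any continuous mapping such that $f|_Z$ is regular. Then $f$ is a uniform limit of regular mappings equal to $f$ on $Z$. If $X$ and $Z$ are non-singular and $f$ is smooth, the same holds in the $\mathcal C^\infty$ topology.
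\end{thm}

For these targets the extension problem for regular mappings is purely topological, and so is their classification up to regular homotopy.

\begin{cor}
Let $K,d,Y$ be as in Theorem \ref{main}, and let $X$ be a compact variety of dimension less than $d$.
\begin{enumerate}
\item A regular mapping from a Zariski closed subset of $X$ into $Y$ has a regular extension to $X$ if and only if it has a continuous one.
\item The regular mappings $X\to Y$, taken up to regular homotopies $X\times\R\to Y$, are in bijection with the homotopy classes of continuous mappings $X\to K$.
\end{enumerate}
\begin{proof}
The first part is immediate. For the second, note that $[X,K]=[X,Y]$, and that each class contains a regular mapping. A homotopy between two regular mappings, run forwards and then backwards, is a mapping $X\times\s^1\to Y$, to which the first assertion of Theorem \ref{main} applies.
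\end{proof}
\end{cor}

Theorem \ref{main} is also related to Nash's question of which manifolds have rational models. In a fixed dimension there are strong restrictions, due to Comessatti for surfaces, to Koll\'ar for threefolds, and to Viterbo for negatively curved manifolds; see \cite{Mangolte}. Positive answers are known for non-projective threefolds \cite{Kollar} and for the topological version of the question \cite{Mikhalkin}. The variety $Y$ above is the real locus of a smooth projective variety rational over $\R$, and its dimension is much larger than $d$.

We do not obtain Theorem \ref{main} for arbitrary fundamental groups. Neither the bound on $\dim X$ nor the compactness of $X$ can be dropped; see Section \ref{sec:ex}.

Let us outline the proof. We attach one cone at a time. The mapping cone of $\kappa:R\to K$ maps onto the suspension of $R$, with fibre $K$ over one half and with contractible fibre over the other. We imitate this picture over a rational model of the suspension. The fibre over one half is a model of $K$, and the fibre over the other is a small ball in this model, whose centre is a rational mapping extending $\kappa$. The topological part of the construction of this mapping is done in Section \ref{sec:top}, and uses the hypothesis on homology. Section \ref{sec:sprays} provides birational coordinates on the moving ball. Section \ref{sec:squares} provides the rationality criterion, and a way of removing the singularities which arise.

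\section{Preliminaries}
Homology and cohomology have coefficients in $\Zt$ unless stated otherwise. A \emph{modification} of a compact connected non-singular variety $B$, with \emph{centre} a Zariski closed set $Z\neq B$, is a regular mapping $B'\to B$ from a compact connected non-singular variety which is biregular over $B\setminus Z$. We use resolution of singularities \cite{Hironaka}, {\L}ojasiewicz's inequality \cite[Section 2.6]{BCR} and the following facts.
\begin{enumerate}
\item[(a)] If finitely many rational functions are regular off a Zariski closed set $Z$, then they become regular, and zero on $Z$, after multiplication by some regular function $v\ge0$ whose zero set is $Z$. A strictly positive regular function is a sum of squares of regular functions \cite[Sections 3.2 and 4.4]{BCR}.
\item[(b)] Let $n=2^j$, and call a non-zero element of a field an \emph{$n$-sum} if it is a sum of $n$ squares. The $n$-sums form a group, and they are similarity factors of the form $|x|^2=x_1^2+\dots+x_n^2$. The norm of an $n$-sum in a finite separable extension is an $n$-sum. In a field of transcendence degree at most $j$ over $\R$, every totally positive element is an $n$-sum. These are theorems of Pfister and Knebusch; see \cite[Chapters VII, X and XI]{Lam}.
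\item[(c)] A continuous semialgebraic surjection between compact semialgebraic sets with $r$-connected fibres is $(r+1)$-connected \cite{Smale}.
\end{enumerate}

\begin{obs}\label{sc}
A simply connected finite complex is admissible.
\begin{proof}
Take a homology decomposition \cite[Theorem 4H.3]{Hatcher}. Each stage is a mapping cone over a finite complex, and each inclusion $K_i\to K_{i+1}$ is split injective on integral homology. By universal coefficients it is injective on homology modulo $2$. Hence the attaching mapping vanishes on reduced homology modulo $2$.
\end{proof}
\end{obs}

\begin{defi}
A finite connected complex $K$ is \emph{realisable} if the following holds. For every $r$, every compact variety $T$ and every continuous mapping $f:T\to K$, there exist a compact non-singular rational variety $Y$ and an $r$-connected mapping $h:K\to Y$ such that $h\circ f$ is homotopic to a regular mapping.
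\end{defi}

It is enough to find a stably rational $Y$, since we may multiply it by a sphere of large dimension. Such spheres also show that a point is realisable. The core of the paper is the next theorem, proved in Section \ref{sec:cones}.

\begin{thm}\label{cone}
Let $K$ be realisable, let $R$ be a non-empty finite complex, and let $\kappa:R\to K$ vanish on reduced homology. Then the mapping cone $K\cup_\kappa CR$ is realisable.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By a theorem of Mah\'e \cite{Mahe}, there is a number $s$, depending only on $d$, such that $-1$ is a sum of $s$ squares in every finitely generated $\R$-algebra of dimension at most $d$ without real points. Let $p$ be a polynomial which is strictly positive on a real algebraic set $X$ of dimension at most $d$. Applying this theorem to the coordinate ring of $X$ with $\sqrt{-p}$ adjoined, we get an identity
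\[
p\sum_{i=1}^s b_i^2=1+\sum_{i=1}^s a_i^2.
\]
Thus $p$ is a sum of $l:=s(s+1)$ squares in $\RR(X)$.

We may assume that $K$ is a polyhedron in $\R^n$. Choose a polynomial $g$, positive on $K$, such that $\{g\geq0\}$ is compact and admits a retraction $\rho$ onto $K$. Set
\[
T:=\{(u,x)\in\R^n\times\R^l:|x|^2=g(u)\}.
\]
By Theorem \ref{cone} and induction, $K$ is realisable. So there are a compact non-singular rational variety $Y$ and a $d$-connected mapping $h:K\to Y$ such that $(u,x)\mapsto h(\rho(u))$ is homotopic to a regular mapping $T\to Y$.

Let $f:X\to Y$ be as in the theorem. It is homotopic to $h\circ f'$ for some $f':X\to K$. If $u:X\to\R^n$ is a close polynomial approximation of $f'$, then $g\circ u>0$, so $u$ lifts to a regular mapping $X\to T$. The composition $X\to T\to Y$ is regular and homotopic to $f$. Now Theorem \ref{banecki} applies.
\end{proof}

\section{Birational sprays}\label{sec:sprays}
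\begin{defi}
Let $Y$ be an irreducible non-singular variety of dimension $m$ and let $Y_0\subset Y$ be Zariski open. A \emph{birational spray over $Y_0$} is a birational mapping
\[
Y\times\R^m\dashrightarrow Y\times Y,\qquad (y,v)\mapsto(y,\sigma(y,v)),
\]
which is biregular at each point of $Y_0\times\{0\}$ and satisfies $\sigma(y,0)=y$. We denote its inverse by $(y,z)\mapsto(y,\tau(y,z))$.
\end{defi}

The goal of this section is the following birational version of \cite[Theorem 3.3]{SW}.

\begin{prop}\label{spray}
Let $Y$ be a non-singular rational variety whose tangent bundle is algebraically stably trivial. Then for all large $l$ there is a birational spray over the whole of $Y\times\R^l$.
\end{prop}

We first need local charts. The projection used below is the one from Lindel's lemma \cite{Lindel} and from \cite{URR}. The use of extra variables is in the spirit of Asanuma's stable isomorphisms \cite{Asanuma}.

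\begin{lem}\label{chart}
Let $Y$ be a non-singular rational variety of dimension $n$ and let $y_0\in Y$. There is a birational mapping $Y\times\R^n\dashrightarrow\R^{2n}$ which is biregular at $(y_0,0)$.
\begin{proof}
Embed $Y$ as a closed subset of $\R^e$. Choose a rational mapping $\varphi=f/q:\R^e\dashrightarrow\R^n$, with $f,q$ polynomial, which restricts to an open immersion on the non-empty set $\{q\neq0\}$ of the complexification of $Y$. We may assume that $q(y_0)=0$.

A general affine projection $\pi:Y\to\R^n$ with $\pi(y_0)=0$ is finite and is \'etale at $y_0$. Its complex fibre over $0$ meets $\{q=0\}$ only at $y_0$. Let $J$ be the Jacobian matrix of $\varphi|_Y$ in the local coordinates $\pi$. Choose $c$ so that $q^cJ^{-1}$ is regular at $y_0$, and extend this matrix to a regular germ $M$ on $(\R^e,y_0)$. Put $k:=c+4$.

By Nakayama's lemma, $\pi$ induces a surjection $\mathcal O_{\R^n,0}\to\mathcal O_{Y,y_0}/(q^{2k})$. Hence there is a regular germ $a:(\R^n,0)\to\R^e$ with $a(\pi(y))\equiv y \bmod q^{2k}$. For $(y,w)\in Y\times\R^n$ define
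\[
x:=\pi(y)+q(y)^kw,\qquad
w':=\frac{M(a(x))\big(\varphi(a(x))-\varphi(y)\big)}{q(a(x))^{k+c}} .
\]
Write $O(q^j)$ for a multiple of $q(y)^j$ in the local ring at $(y_0,0)$. Taylor's formula gives
\begin{align*}
a(x)&=y+q^k\tfrac{\partial y}{\partial\pi}w+O(q^{2k}), & q(a(x))&=q\,(1+O(q^{k-1})),\\
\varphi(a(x))-\varphi(y)&=q^kJw+O(q^{2k-3}), & M(a(x))&=q^cJ^{-1}+O(q^k).
\end{align*}
Since $q^2J$ is regular, it follows that $w'=w+O(q)$. Thus $(y,w)\mapsto(x,w')$ is regular and \'etale at $(y_0,0)$.

The mapping $(y,w)\mapsto(x,\varphi(y))$ is birational, and for fixed $x$ the vector $w'$ is an affine function of $\varphi(y)$. Therefore the dominant mapping $(y,w)\mapsto(x,w')$ is birational. A birational mapping is biregular wherever it is regular and \'etale.
\end{proof}
\end{lem}

\begin{proof}[Proof of Proposition \ref{spray}]
Using translations, it suffices to define a spray on $Y\times\R^l$ at the base points $(y,0)$. Also, a spray over $Y_0$ yields one over $Y_0\times\R^l$. By Lemma \ref{chart}, after multiplying $Y$ by an affine space we may assume that $TY$ is trivial and that $Y$ is covered by finitely many open sets over which birational sprays exist. By induction it is enough to show that sprays $\sigma_1,\sigma_2$ over $Y_1,Y_2$ yield a spray on $Y\times\R^m$ over $(Y_1\cup Y_2)\times\R^m$, where $m=\dim Y$. We follow the gluing method of \cite[Section 3]{SW}.

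Fix an embedding $Y\subset\R^e$ and a regular frame $\Phi(y):\R^m\to T_yY$. After a linear change of $v$, we can write $\sigma_i(y,v)=y+\Phi(y)v+P_i/Q_i$. Here $P_i,Q_i$ are polynomials in $v$ with coefficients in $\RR(Y)$, the polynomial $P_i$ has no terms of degree less than $2$, and $q_i(y):=Q_i(y,0)$ has no zeros on $Y_i$. Substituting $q_iv$ for $v$ and cancelling, we see that
\begin{equation}\label{rescale}
\big(\sigma_i(y,q_i(y)v)-y\big)/q_i(y)
\end{equation}
is regular along $Y\times\{0\}$ and vanishes there.

Choose $Q\in\RR(Y\times Y)$, without zeros on the diagonal of $Y_1$, such that $Q\tau_1$ is regular. The function
\[
\theta(y,z):=\frac{q_1(y)^2Q(y,z)^2}{q_1(y)^2Q(y,z)^2+q_2(z)^2}
\]
is regular along the diagonal of $Y_1\cup Y_2$. For $v_1,v_2\in\R^m$ put
\begin{gather*}
y':=\sigma_1(y,q_1(y)v_1),\qquad z:=\sigma_2(y',q_2(y')v_2),\\
w:=\frac{\tau_1(y,y')-\theta(y,z)\tau_1(y,z)}{q_1(y)q_2(z)}.
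\end{gather*}
Both $(y,v_1,v_2)$ and $(y,z,w)$ are birationally equivalent to $(y,y',z)$. The points $y'$ and $z$ are regular functions of $(y,v_1,v_2)$ at every point $(y,0,0)$.

We claim that $w$ is regular there too if $y\in Y_1\cup Y_2$. For $y\in Y_2$ this holds because $q_2(z)$ is a unit, $\tau_1(y,y')=q_1(y)v_1$, and $q_1Q$ divides $\theta$. For $y\in Y_1$ the function $q_1(y)$ is a unit and $\tau_1$ is regular. By \eqref{rescale}, $q_2(y')$ divides $z-y'$ and differs from $q_2(z)$ by a unit factor. As $q_2(z)$ also divides $1-\theta$, it divides the numerator of $w$. This proves the claim.

For $y\in Y_1\cap Y_2$, at $(y,0,0)$ we have $z=y$, $w=0$ and, in the frame $\Phi$,
\[
dz=q_1\,dv_1+q_2\,dv_2,\qquad dw=\frac{1-\theta}{q_2}\,dv_1-\frac{\theta}{q_1}\,dv_2 .
\]
The Jacobian determinant equals $(-1)^m$. By continuity this remains true over $Y_1\cup Y_2$. Hence $(v_1,v_2)\mapsto(z,w)$ is the required spray at the base points $(y,0)$.
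\end{proof}

\section{Sums of squares}\label{sec:squares}
The stable rationality of real quadric bundles without a section is delicate in low rank \cite{CTP,CTPS}. In high rank we have the following criterion. Its proof is modelled on descent for Ch\^atelet surfaces, as used in \cite{BCTSS}.

\begin{lem}\label{criterion}
Let $\F$ be a finitely generated field over $\R$, and let $E_0$ be an \'etale $\F$-algebra of degree $2$. Let $e\in E_0(\mu)$ have a simple pole at $\mu=\infty$ over each factor of $E_0$. Assume that for every homomorphism of $E_0$ into a real closed field, the image of $e$ is negative to the left of some point and positive to the right of it, with finitely many exceptions. Then for all large powers of two $n$, the variety
\[
H=\{(\mu,x):x_1^2+\dots+x_n^2=N_{E_0/\F}\,e(\mu)\}
\]
is stably rational over $\F$.
\begin{proof}
Over each factor of $E_0$ write $e=\gamma fg^2$, with $\gamma$ constant and $f$ a monic square-free polynomial. Then $f$ has odd degree, $\gamma$ is totally positive, and $f$ has exactly one root in each real closed extension. Let $E:=E_0[\mu]/(f)$, and let $\theta\in E$ be the class of $\mu$. It follows that $e/(\mu-\theta)$ is totally positive in each factor of $E(\mu)$. Take $n>\dim_\F E$ so large that this element and $\gamma$ are $n$-sums in each factor.

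Consider the $\F$-varieties
\begin{align*}
H_1&:=\{(\mu,c,z):z\in E_0^n,\ |z|^2=c\,e(\mu)\},\\
H_2&:=\{(\mu,c,z):z\in E^n,\ |z|^2=c(\mu-\theta)\},
\end{align*}
where the right-hand sides are required to be invertible. Over $\F(\mu,c)$ both are Weil restrictions of smooth affine quadrics. So each becomes rational over any field over which it has a point.

By (b), each of them has a point over the function field of the other. In one direction we divide by $e/(\mu-\theta)$. In the other we use $N_{E/E_0}(c(\mu-\theta))=c^{\deg f}f(\mu)$. Thus $H_1$ and $H_2$ are stably birational.

Eliminating $c$, we can describe $H_1$ by the condition $|z|^2/e\in\F(\mu)$. The binary quadratic form $z\mapsto z^2/e \bmod \F(\mu)$ is similar to $\langle1,-N_{E_0/\F}\,e\rangle$. So $H_1$ is birational to the cone $|x|^2=N_{E_0/\F}(e)\,|x'|^2$, which by (b) is birational to $H\times\mathbb A^n$.

It remains to show that $H_2$ is rational. It is an irreducible open subset of
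\[
H_3:=\{(z,\alpha,c):|z|^2=\alpha-c\theta\}.
\]
Write $E=\F\oplus E'$ and $z_i=\lambda_i+u_i$ accordingly. After eliminating $\alpha$, the equation becomes
\[
2\sum\lambda_iu_i+\sum u_i^2+c\theta=0\quad\text{in }E/\F,
\]
which is affine-linear in $(\lambda,c)$. Hence the open subset of $H_3$ where the $u_i$ span $E'$ is a bundle of affine spaces over an open subset of $(E')^n$, and so is rational. This subset meets $H_2$. Indeed, the projection of $H_3$ to $(z_2,\dots,z_n,\alpha,c)$ is \'etale at the point $z=(1,0,\dots,0)$, $\alpha=1$, $c=0$, and is therefore dominant.
\end{proof}
\end{lem}

When $\F=\R(B)$, the Tarski-Seidenberg principle lets us check the sign condition at the points of a Zariski dense open subset of $B$.

The next lemma removes an isolated part of the zero set of a function, at the price of passing to a sphere bundle.

\begin{lem}\label{split}
Let $B$ be a compact connected non-singular variety, $Z\neq B$ a Zariski closed subset, and $A\in\RR(B)$. Assume that $A$ vanishes on $Z$ and is positive at all other points of some neighbourhood of $Z$. Let $b:T\to B$ be a regular mapping from a compact variety. Assume that $A\circ b=N_Tu$ in $\RR(T)$, where $N_T\ge0$ has zero set $b^{-1}(Z)$ and $u>0$ on $b^{-1}(Z)$.

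Then there exist a compact non-singular variety $B'$, regular mappings $\pi:B'\to B$ and $b':T\to B'$ with $\pi\circ b'=b$, and functions $N,N'\in\RR(B')$ such that:
\begin{enumerate}
\item $\pi$ is a smooth bundle of spheres of dimension as large as we wish, and $\R(B')$ is stably rational over $\R(B)$;
\item $A\circ\pi=NN'$, the function $N\geq0$ has zero set $\pi^{-1}(Z)$, and $N'=1$ on this set;
\item $N'\circ b'$ is the product of $u$ and a strictly positive regular function.
\end{enumerate}
\begin{proof}
Choose a regular function $v\ge0$ with zero set $Z$ such that $v/A$ tends to $0$ at $Z$. Put $y_1:=Cv^2$, with $C$ so large that $A+y_1^2>0$ off $Z$. The variety
\[
V:=\{(p,y,s)\in B\times\R^2:y=s(A(p)+y^2)\}
\]
is smooth over $B$. On $V$ we have $A=NN'$, where $N:=A+y^2$ and $N':=1-sy$. For a small constant $\delta>0$ put
\[
\chi:=(1+s^2)(y-y_1)+\delta s .
\]
We claim that $\chi$ has exactly one zero in each fibre of $V\to B$, that this zero is simple, and that $\{|\chi|\le\varepsilon\}$ is compact for small $\varepsilon$.

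Let $O$ be an open neighbourhood of $Z$ on which $4y_1\le A\le1$. Over $O$, the set where $0\le y\le y_1$ is contained in the chart
\[
(p,w)\mapsto\Big(p,\ Aw,\ \frac{w}{1+Aw^2}\Big).
\]
On this set $\partial\chi/\partial w>0$. Indeed, for $p\in Z$ we have $\chi=\delta w$. For $p\notin Z$ we have $0\le w\le w_1:=y_1/A\le1/4$ and $0<s_w\le1$, and
\[
\partial\chi/\partial w=A\big(1+s^2+2(w-w_1)ss_w\big)+\delta s_w .
\]
Moreover, $\chi$ changes sign on this set in each fibre. At the other points over $O$, the numbers $s$ and $y-y_1$ are non-zero and have the same sign, so $|\chi|\geq|y-y_1|+\delta|s|$.

Over $B\setminus O$, the inequality $|\chi|\le\varepsilon$ implies $|y-y_1|\le\varepsilon+\delta$. On a fixed neighbourhood of the graph of $y_1$ over $B\setminus O$ we have $N>0$, and $\chi/(1+s^2)$ is $\mathcal C^1$-close to $y-y_1$ when $\delta$ is small. The claim follows.

Thus $\{\chi=0\}$ is a smooth section of $V$; call its $y$-coordinate $y_0$. For small $\varepsilon$, the set $\{|\chi|\le\varepsilon\}$ is a tubular neighbourhood of this section, with fibre coordinate $\chi$. On it we have $y=0$ over $Z$, and $N>0$ elsewhere. Define
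\[
B':=\{(p,y,s,x)\in V\times\R^n:|x|^2=\varepsilon^2-\chi^2\},
\]
with $n$ a large power of two. This is a bundle of $n$-spheres, and (2) holds.

Near $b^{-1}(Z)$ we have $(y_0\circ b)/N_T=u\cdot(y_0/A)\circ b$, so this quotient extends continuously to $T$. Let $g\in\RR(T)$ be close to it. Then $u+N_Tg^2>0$, and the formulas
\[
y=N_Tg,\qquad s=g/(u+N_Tg^2)
\]
define a regular lift of $b$ to $\{|\chi|<\varepsilon\}$. By (a) it lifts further to $B'$. Along this lift $N'=u/(u+N_Tg^2)$, which gives (3).

Finally, let $g\in\RR(B)$ be close to the continuous function $y_0/v$, and put $y_2:=vg$. Since $v/A$ is bounded near $Z$, the graph of $y_2$ over $B\setminus Z$ lies in $\{|\chi|<\varepsilon\}$. We have $\R(V)=\R(B)(\mu)$ with $\mu:=1/(y-y_2)$. In a general fibre, $\chi<-\varepsilon$ to the left of an interval of values of $y$ containing $y_2$, and $\chi>\varepsilon$ to the right of it. Hence Lemma \ref{criterion} applies to $E_0=\R(B)\times\R(B)$ and $e=\big((\varepsilon-\chi)\mu,(\varepsilon+\chi)\mu\big)$. This proves (1).
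\end{proof}
\end{lem}

\section{Extending mappings after blowing up}\label{sec:top}
We use Mikhalkin's theorem \cite{Mikhalkin}: any two closed connected smooth manifolds of the same dimension are joined by a finite sequence of blow-ups and blow-downs along closed smooth submanifolds.

\begin{lem}\label{disc}
Let $K$ be a finite connected complex, let $j\geq2$, and let $\alpha:\s^{j-1}\to K$ vanish on reduced homology. Then there is a modification of $\s^j=\R^j\cup\{\infty\}$, with centre in the open unit disc, such that $\alpha$ extends continuously to the preimage of the closed unit disc.
\begin{proof}
Say that a closed connected $j$-manifold $M$ is \emph{dominated} if there is a modification $S\to\s^j$ and a smooth mapping $F:S\to M$ which is a diffeomorphism over some non-empty open subset of $M$. The sphere is dominated, and the property passes to blow-downs.

It also passes to the blow-up of $M$ along a connected submanifold $C$. To see this, we may assume that $C\subset M$ are non-singular algebraic sets \cite[Chapter II]{AK}, and that $F$ is a Nash mapping. Let $g_1,\dots,g_n$ be the pull-backs under $F$ of generators of the ideal of $C$. Every non-zero Nash function on $S$ divides a non-zero regular function, namely the constant term of a polynomial relation of least degree. So after a further modification, those $g_i$ and $g_i-g_k$ which are non-zero become locally monomials times units. Then locally one of the $g_i$ divides all the others \cite[Lemma 4.7]{BM}, and $F$ lifts to the blow-up. By Mikhalkin's theorem every $M$ is dominated.

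All Stiefel-Whitney numbers of $\alpha$ vanish. Hence $\alpha$ extends to a compact connected manifold $M_0$ with boundary $\s^{j-1}$ \cite[Theorem 17.2]{CF}. Let $M$ be $M_0$ with a disc attached, and take $F:S\to M$ as above. Some small round disc in $\s^j$, disjoint from the centre, is the full preimage of a disc in $M$ and is mapped onto it diffeomorphically. After a M\"obius transformation, the former is the complement of the open unit disc. After a diffeomorphism of $M$, and possibly a reflection of $\s^j$, the latter is the attached disc and $F$ is the identity on $\s^{j-1}$. Now compose $F$ with the mapping $M_0\to K$.
\end{proof}
\end{lem}

For the rest of this section, $B$ is a compact connected non-singular variety, and $t\in\RR(B)$ takes both signs and has $0$ as a regular value. For a set $S$ mapping to $B$, we denote by $S^+,S^0,S^-$ its parts where $t\geq0$, $t=0$, $t\le0$. We also fix a non-singular Zariski closed set $T\neq B$ of pure dimension, possibly empty.

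\begin{lem}\label{classes}
There is a modification $B'\to B$ with centre in $\{t<0\}$, such that the pull-back of every class in $H^i(T,T^+)$, $i>0$, to the strict transform $T'$ of $T$ extends to a class in $H^i(B',B'^+)$.
\begin{proof}
Put $O:=T\setminus T^+$, and identify $H^*(T,T^+)$ with $H_*(O)$ by Poincar\'e duality. We first show that a class $c$ of positive degree is represented by an analytic mapping $P\to O$ from a closed manifold, whose image lies in a nowhere dense Zariski closed subset $D$ of $T$ contained in $O$.

Embed the polyhedron $T/T^+$ in some $\R^n$. Then $c$ is pulled back from a class on a compact regular neighbourhood $L$, by a mapping $T\to\operatorname{int}L$ which is constant on $T^+$. By Thom's theorem \cite{Thom} applied to the double of $L$, this class is dual to a proper mapping $\phi$ into $\operatorname{int}L$ from a manifold of dimension less than $n$. By approximation we may take $\phi$ to be a Nash mapping over a neighbourhood of the image of $T$. There its image lies in an algebraic set $D_0\neq\R^n$. Approximate $T\to L$ by a polynomial mapping $u$ which is transverse to $\phi$, sends $T^+$ into a small ball disjoint from $D_0$, and sends no component of $T$ into $D_0$. Now take for $P$ the fibre product of $u$ and $\phi$, and put $D:=u^{-1}(D_0)$.

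There are only finitely many classes, so one set $D$ serves for all of them. By embedded resolution, there is a sequence of blow-ups $\pi:T_{l+1}\to T_l$, starting with $T_0=T$, along non-singular centres $C_l$ lying over $D$, after which the strict transform of $D$ is empty. Blow up the same centres in $B$, so that $T_l\subset B_l$. Let $O_l\subset T_l$ be the preimage of $O$.

Call a class in $H_*(O_l)$ \emph{extendable} if it comes from $H^*(B_l,B_l^+)$. Pull-backs of extendable classes are extendable. Let $E\subset T_{l+1}$ and $E_B\subset B_{l+1}$ be the exceptional divisors. Then $E_B$ meets $T_{l+1}$ transversally in $E$, and $H^*(E_B)\to H^*(E)$ is onto by the Leray-Hirsch theorem. So the image of $H_*(E)$ consists of extendable classes. Since $H_*(O_{l+1},E)=H_*(O_l,C_l)$, we conclude:
\begin{equation}\label{ext}
\text{a class $z$ is extendable whenever $\pi_*z$ comes from $H_*(C_l)$.}
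\end{equation}

We may treat each connected component of $P$ separately. If its image is not contained in $C_l$, then it lifts to $T_{l+1}$ after analytic blow-ups of $P$. By \eqref{ext}, the class of the lift differs from $\pi^*[P]$ by an extendable class. The lifts lie in the strict transforms of $D$, so at some stage the image is contained in $C_l$. At that stage $\pi^*[P]$ is extendable by \eqref{ext}.
\end{proof}
\end{lem}

\begin{prop}\label{extension}
Let $K$ be a finite connected complex, and let $F:B^0\cup T^-\to K$ be a continuous mapping such that $F|_{B^0}$ vanishes on reduced homology. Then there exist
\begin{enumerate}
\item a modification $\pi:B'\to B$ with centre in $\{t<0\}$,
\item a Zariski closed set $T'\subset\pi^{-1}(T)$, equal to $\pi^{-1}(T)$ away from the centre,
\item a continuous mapping $B'^-\to K$ equal to $F\circ\pi$ on $B'^0\cup T'^-$.
\end{enumerate}
\begin{proof}
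For $i=1,2,\dots$ in turn, attach $(i+1)$-cells to kill the kernel of the Hurewicz homomorphism $\pi_i\to H_i(\,\cdot\,;\Zt)$. This gives a complex $K_\infty\supset K$ in which all these homomorphisms are injective. Hence $K_\infty$ is weakly equivalent to a product of Eilenberg-MacLane spaces of vector spaces over $\Zt$.

The composition of $F$ with $K\to K_\infty$ is therefore described by cohomology classes of positive degree. They vanish on $B^0$, so they come from $H^*(B^0\cup T^-,B^0)=H^*(T,T^+)$. Lemma \ref{classes} gives $B'$, $T'$ and an extension $F':B'^-\to K_\infty$.

The image of $F'$ lies in a finite subcomplex $K\cup e_1\cup\dots\cup e_n$, whose new cells we order by dimension. The attaching mapping of $e_n$ vanishes on reduced homology already in $K':=K\cup e_1\cup\dots\cup e_{n-1}$, because by construction it bounds a chain of cells of $K$. By induction it suffices to remove $e_n$ from the image, using a modification whose centre avoids $\Lambda:=B'^+\cup T'$, and without changing $F'$ on $\Lambda$.

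Identify the interior of $e_n$ with the open disc of radius $4$ in $\R^j$. Let $\Gamma$ be the preimage under $F'$ of the closed disc of radius $3$; it is disjoint from $\Lambda$. By the theorems of Tietze and Weierstrass, there is a regular mapping $u:B'\to\R^j$ which is close to $F'$ on $\Gamma$ and satisfies $|u|>2$ on $\Lambda$. After a small change of $F'$ inside $\Gamma$, we have $F'=u$ on the preimage under $F'$ of the disc of radius $2$.

Let $S\to\s^j$ be given by Lemma \ref{disc} for the attaching mapping of $e_n$. After a modification of $B'$ with centre in $\{|u|<1\}$, the mapping $u$ lifts regularly to $S$. Over the closed unit disc, replace $F'$ by this lift followed by the mapping to $K'$ from Lemma \ref{disc}. Over the rest of $e_n$, compose $F'$ with the radial projection to $K'$.
\end{proof}
\end{prop}

\section{Attaching cones}\label{sec:cones}
\begin{proof}[Proof of Theorem \ref{cone}]
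Put $K':=K\cup_\kappa CR$, and let $f:T\to K'$ and $r$ be given. Write $T$ as the zero set of a proper polynomial $v\geq0$. For a small regular value $\varepsilon>0$, the mapping $f$ extends to the compact hypersurface $\{v+y^2=\varepsilon\}$, which contains $T\times\{\sqrt\varepsilon\}$. So we may assume that $T$ is non-singular of pure dimension. We may also assume that $r>\dim T$ and $r>\dim K'$.

We say \emph{highly connected} for $(r+1)$-connected. All auxiliary spheres will have dimension greater than $r+1$. In each equation $|x|^2=\cdots$, the number of variables $x_i$ is a power of two, chosen large with respect to the data constructed before it.

\begin{step}
A model of the suspension.
\end{step}
We may take $R$ to be a polyhedron in $\R^D$, with $D$ large. Choose a regular neighbourhood $W^0$ of $R$ in $\R^D\cup\{\infty\}$ which contains $\infty$ in its interior, and a deformation retraction $\rho:W^0\to R$. By approximation we may assume that $W^0=\{p\le0\}\cup\{\infty\}$, where $p$ is a polynomial with regular value $0$. Put
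\[
W:=\{(u_0,u)\in\R\times\R^D:u_0^2\ge p(u)\}\cup\{\infty\}\subset\s^{D+1},\qquad t:=\frac{u_0}{1+u_0^2+|u|^2}.
\]
The halves $\{t\geq0\}$ and $\{t\le0\}$ of $W$ are homeomorphic to discs, and they meet in $W^0$.

Write $CR=R\times[-1,1]/R\times\{1\}$, and let $L$ be a large constant. Map $K'$ into $\{u_0^2>p(u)\}$ by
\[
K\mapsto(-L,0),\qquad (x,\lambda)\mapsto\big(L\lambda,\ \min(1,2-2|\lambda|)\,x\big).
\]
Approximate the composition with $f$ by a polynomial mapping $b:T\to\R^{D+1}$. Using spare coordinates, we can make $b$ a biregular embedding onto a Zariski closed set.

For large $l$, the function $(u_0^2-p(u))/(1+u_0^2+|u|^2)^l$ is regular on $\s^{D+1}$. It vanishes at $\infty$, and it is positive near $\infty$ and on $b(T)$. Apply Lemma \ref{split} to it, with $Z=\{\infty\}$ and $N_T=1$. We get a sphere bundle $B'\to\s^{D+1}$ and functions $N,N'$. Let $B$ be the hypersurface $|x|^2=N'$ over $B'$.

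The variety $B$ is compact and non-singular. By (b) it is stably birational to the rational variety $|x|^2=u_0^2-p(u)$. The function $t$ has $0$ as a regular value on $B$, and we use the notation of Section \ref{sec:top}. By (c), the mappings $B^\pm\to\mathrm{point}$ are highly connected, and so is the mapping $B^0\to R$ induced by $\rho$, which we again call $\rho$.

By (a) the mapping $b$ lifts regularly to $B$, so we regard $T$ as a subvariety of $B$. After a small homotopy of $f$, its coordinate $\lambda$ (equal to $-1$ on $K$) has the same sign as $t$, and $f=(\rho,0)$ on $T^0$. Now collapse $R\times[-1,0]$ into $K$. We may thus assume that
\begin{equation}\label{normal}
\begin{gathered}
f(T^-)\subset K,\qquad f=\kappa\circ\rho\text{ on }T^0,\\
f|_{T^+}\text{ is induced by a mapping }T^+\to CR\text{ extending }\rho|_{T^0}.
\end{gathered}
\end{equation}

\begin{step}
A rational mapping extending $\kappa$.
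\end{step}
Apply Proposition \ref{extension} twice. First apply it to $-t$, the empty subvariety and $\kappa\circ\rho$. This gives a modification $\widehat B\to B$ with centre $Z\subset\{t>0\}$, and an extension $\widehat B^+\to K$. Then apply it to $t$, the subvariety $T$, and the mapping given by $\kappa\circ\rho$ and $f$. This gives a modification $\pi:\check B\to B$ with centre $Z'\subset\{t<0\}$, a set $\check T\subset\check B$, and an extension $\check B^-\to K$. After multiplying $t$ by a positive constant, $t<-2$ on $Z'$ and $-1$ is a regular value of $t$.

We now collapse $\check T$ back onto $T$, by the blowing down construction of Akbulut and King \cite[Section 2.6]{AK}. Embed $\check B$ in a unit sphere, and let $w\in\RR(\check B)$ have zero set $\check T$. The graph $\{(\pi(z),w(z),z):z\in\check B\}$ is the zero set of a polynomial $P(y,\lambda,z)$ whose leading form in $z$ is $|z|^{4l}$. (Add $(|z|^2-1)^{2l}$, with $l$ large, to a sum of squares of its equations.) Let $q(y,\lambda)$ be a polynomial with zero set $T\times\{0\}$. Let $\check S$ be the zero set of the polynomial
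\[
q(y,\lambda)^{4l}\,P\big(y,\lambda,z/q(y,\lambda)\big).
\]
It is the union of $T\times\{(0,0)\}$ and the image of $\check B$ under $z\mapsto(\pi,w,q(\pi,w)z)$. So it is compact, and homeomorphic to the adjunction space $\check B\cup_{\check T}T$. The coordinate $y$ maps $\check S$ to $B$, biregularly over $B\setminus Z'$.

Put $S:=\widehat B\times_B\check S$. The two extensions combine into a continuous mapping $F:S\to K$. The projection $S\to B$ has a rational section $s$, regular off $Z\cup Z'$. Over $T\setminus Z$ it has a regular section $s_T$, which agrees with $s$ off $Z'$.

Since $K$ is realisable, there are a compact non-singular rational variety $Y_0\subset\R^n$, a highly connected mapping $h:K\to Y_0$, and a regular mapping $\beta_S:S\to Y_0$ homotopic to $h\circ F$. For large $n$ consider
\[
Y_1:=\{(y,w)\in Y_0\times\s^n:w\perp T_yY_0\}.
\]
This sphere bundle has a regular section, so $Y_1$ is rational. Its tangent bundle is algebraically stably trivial. Put $Y:=Y_1\times\s^l$ with $l$ large, and let $Y^\circ:=Y_1\times\R^l\subset Y$. We regard $Y_0$ as a subset of $Y^\circ$ by means of the section. Then $h:K\to Y$ is highly connected.

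By Proposition \ref{spray} there is a birational spray $\sigma$ over $Y^\circ$, with inverse $\tau$. Put $m:=\dim Y$ and fix an embedding $Y\subset\R^e$. We can write
\begin{equation}\label{expand}
\sigma(y,v)=y+\Phi(y)v+\frac{P_1(y,v)}{Q_1(y,v)},\qquad
\tau(y,y')=L(y)(y'-y)+\frac{P_2(y,y'-y)}{Q_2(y,y'-y)}.
\end{equation}
Here $\Phi,L$ are regular matrices with $L\Phi=\mathrm{id}$, and $P_i,Q_i$ are polynomials in the second argument with coefficients in $\RR(Y^\circ)$. The $P_i$ have no terms of degree less than $2$, and the $Q_i$ have constant term $1$. Let $\mathcal F\subset\RR(Y^\circ)$ be the finite set consisting of these coefficients, the entries of $\Phi$ and $L$, and the coordinates of $\R^e$. Finally put
\[
\beta:=\beta_S\circ s:B\dashrightarrow Y^\circ .
\]

\begin{step}
Separating the poles of $\beta$.
\end{step}
Write the functions $\varphi\circ\beta_S$, $\varphi\in\mathcal F$, as quotients of polynomials, with a common denominator $D$ which is positive on $S$. Choose a regular function $v\geq0$ on $B$ with zero set $Z$, such that $vs$ is regular off $Z'$. For large $l$ put $A_0:=v^lD(s)$. On $B\setminus Z'$ the functions $A_0$ and $A_0\,\varphi(\beta)$ are regular, and $A_0\geq0$ has zero set $Z$.

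On $T\setminus Z'$ the function $A_0$ is the restriction of a regular function $N_T$ on $T$, given on $T\setminus Z$ by $v^lD(s_T)$. In particular the zero set of $N_T$ is exactly $T\cap Z$. This is the reason for collapsing $\check T$.

By (a), choose a regular function $u\geq0$ with zero set $Z'$ such that $A:=uA_0$ is regular and vanishes on $Z'$. Then $A|_T=N_Tu$, so Lemma \ref{split} applies. We obtain a sphere bundle $B_1\to B$ with $B_1$ stably rational, and a lift of $T$, which we regard as a subvariety of $B_1$. Denote the preimages of $Z,Z'$ in $B_1$ by the same letters. We also obtain a regular function $N\ge0$ on $B_1$, with zero set $Z$, such that
\begin{equation}\label{poles}
N\varphi(\beta)\text{ is regular on }B_1\setminus Z'\text{ for all }\varphi\in\mathcal F.
\end{equation}

\begin{step}
Making the graph of $\beta$ regular over $Z$.
\end{step}
We use a dilatation, as in N\'eron's smoothening process. Choose $M\in\RR(B_1)$ with zero set $Z'$ such that all the $M\varphi(\beta)$ are regular off $Z$. For $(p,y)\in(B_1\setminus Z)\times Y$ put
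\[
z:=\frac{M\cdot(y-\beta)}{N^2},\qquad \zeta:=\frac{M^2L(\beta)(y-\beta)}{N^3}.
\]
Let $U_0$ be the Zariski closure of the image of the regular embedding $(p,y)\mapsto(p,Ny,z,\zeta)$. Consider the birational mapping
\[
\Psi=(p,\eta):U_0\dashrightarrow B_1\times\R^m,\qquad \eta:=\tau(\beta(p),y)/N^3.
\]
Its inverse is given by $y=\sigma(\beta(p),N^3\eta)$.

We claim that $\Psi^{-1}$ is biregular at $(p,0)$ for every $p\notin Z'$. For $p\notin Z$ this is the defining property of $\sigma$, so let $p\in Z$. By \eqref{expand} and \eqref{poles}, in the local ring of $B_1\times\R^m$ at $(p,0)$ we have
\[
y-\beta=N^3\Phi(\beta)\eta+O(N^5).
\]
Hence $Ny$, $z$ and $\zeta=M^2\eta+O(N)$ are regular there. Conversely, substituting $y-\beta=N^2z/M$ into $\tau$ gives
\[
\eta=\frac{\zeta}{M^2}+\frac{N^{-3}P_2(\beta,N^2z/M)}{Q_2(\beta,N^2z/M)} .
\]
By \eqref{poles}, the last numerator is a regular function of $(p,z)$ and the denominator is $1+O(N)$. So $\Psi$ is regular at the points of $U_0$ over $Z$. This proves the claim.

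Let $U$ be a compact non-singular variety, with a regular mapping to $B_1$, which contains the non-singular locus of $U_0$ as a dense Zariski open set. Over $B_1\setminus Z$ it coincides with $(B_1\setminus Z)\times Y$, since this dense subset is proper over the base. The formula $p\mapsto\Psi^{-1}(p,0)$ defines a regular section $\Sigma$ of $U$ over $B_1\setminus Z'$. We lift $T$ to $U$ by $\Sigma$ on $T\setminus Z'$ and by $p\mapsto(p,\beta_S(s_T(p)))$ on $T\setminus Z$. The two formulas agree on the overlap, so the lift is regular.

\begin{step}
The variety $Y'$.
\end{step}
Let $Z''\subset U$ be the Zariski closed set of points which lie over $Z'$ or at which $\Psi$ is not biregular. It is disjoint from $\Sigma$, and $\Psi$ is injective off $Z''$. Choose a regular function $q\geq0$ on $U$ with zero set $Z''$, such that $\nu:=q\eta$ is regular and vanishes on $Z''$. The zero set of $\nu$ is $\Sigma\cup Z''$. For an integer $l$ and a constant $\varepsilon>0$ put
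\[
\omega:=\varepsilon q^l,\qquad \xi:=\nu/\omega .
\]
Fix $c>1+\sqrt{1+\max t}$, and let
\[
\mathcal D:=\{u\in U\setminus Z'':t\geq-2,\ |\xi|\le c\}.
\]
Over $\{t\geq-2\}$, outside a small neighbourhood of $\Sigma$, {\L}ojasiewicz's inequality bounds $|\nu|/q^l$ from below by a positive constant, provided $l$ is large. Near $\Sigma$, the mapping $\nu/q^l$ gives coordinates on the fibres. So for small $\varepsilon$ the set $\mathcal D$ is compact, and $(p,\xi)$ maps it diffeomorphically onto the product of $\{t\geq-2\}\subset B_1$ with the closed ball of radius $c$.

Let $e_1=(1,0,\dots,0)$, and consider the regular function
\[
a:=t\omega^2+2\omega\nu_1-|\nu|^2=\omega^2\big(1+t-|\xi-e_1|^2\big).
\]
It vanishes on $Z''$ and is negative outside $Z''\cup\mathcal D$. On $T$ we have $\nu=0$, so $-a=\omega^2\cdot(-t)$, and $-t>0$ on $T\cap Z''$. Apply Lemma \ref{split} to $-a$ and $Z''$. We get a sphere bundle $U_1\to U$, a lift of $T$, and a regular function $a_1$ on $U_1$ with the following properties. It is a positive multiple of $a$ off $Z''$, and it equals $-1$ over $Z''$. On $T$ it equals $tg$ for some strictly positive $g\in\RR(T)$.

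The functions $t$ and $a_1$ have $0$ as a regular value, and their zero sets are transverse. So
\[
U_2:=\{(u,[\lambda:\lambda'])\in U_1\times\R\mathbb P^1:\lambda't=\lambda a_1\}
\]
is non-singular and birational to $U_1$. The function $G:=\lambda\lambda'/(\lambda^2+\lambda'^2)$ has $0$ as a regular value on $U_2$. Define
\[
Y':=\{(u,x)\in U_2\times\R^n:|x|^2=G(u)\}.
\]
This is a compact non-singular variety. The variety $T$ lifts to $U_2$ by $[\lambda:\lambda']=[1:g]$. There $G>0$, so by (a) we obtain a regular mapping $f':T\to Y'$.

\begin{step}
The homotopy type of $Y'$.
\end{step}
The image of $Y'$ in $U$ is the set
\[
Q:=\big((B_1^-\times Y)\setminus\{a>0\}\big)\cup Q^+,\qquad Q^+:=\{u\in\mathcal D:t\geq0,\ |\xi-e_1|^2\le1+t\}.
\]
The non-empty fibres of $Y'\to U_1$ are points, spheres $\s^{n-1}$, and spheres $\s^n$; the last occur where $t=a_1=0$. By (c), the mapping $Y'\to Q$ is highly connected.

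The set $Q':=(B_1^-\times Y)\cup Q^+$ is obtained from $Q$ by filling in a family of $m$-dimensional balls over $\{-1<t<0\}$. This amounts to attaching cells of dimension at least $m$, so $Q\to Q'$ is highly connected.

Next, $Q^+$ is a bundle of balls over $B_1^+$ which contains the section $\Sigma^+$. Hence $Q'$ deformation retracts onto $(B_1^-\times Y)\cup\Sigma^+$. This subspace contains the image of $T$, and it is the homotopy pushout of the first row of the diagram
\[
\begin{array}{ccccc}
B_1^-\times Y&\xleftarrow{(\mathrm{id},\beta)}&B_1^0&\longrightarrow&B_1^+\\
\downarrow&&\downarrow{\scriptstyle\rho}&&\downarrow\\
Y&\xleftarrow{\ h\circ\kappa\ }&R&\longrightarrow&CR .
\end{array}
\]
The right vertical mapping is any extension of $\rho$. The left square commutes up to the homotopy between $\beta_S$ and $h\circ F$. All three vertical mappings are highly connected. We thus obtain a highly connected mapping
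\[
\gamma:Y'\to Y\cup_{h\circ\kappa}CR .
\]
In particular $Y'$ is connected, hence irreducible.

The mapping $j:K'\to Y\cup_{h\circ\kappa}CR$ induced by $h$ is highly connected as well. The homotopy between $\beta_S$ and $h\circ F$ is defined on all of $B^0\cup T^-\subset S$, and $CR$ is contractible. So \eqref{normal} shows that $\gamma\circ f'$ is homotopic to $j\circ f$.

Since $\dim K'<r$, there is a mapping $h':K'\to Y'$ such that $\gamma\circ h'$ is homotopic to $j$. It is $r$-connected. Since $\dim T<r$, the composition $h'\circ f$ is homotopic to the regular mapping $f'$.

\begin{step}
Stable rationality of $Y'$.
\end{step}
The rational function $G/(ta)$ is totally positive in $\R(U_1)$, and $\R(U_1)$ is stably rational over $\R(U)$. By (b), it suffices to show that the hypersurface $|x|^2=ta$ over $U$ is stably rational.

Write $\eta=\delta/\mu$, where $\delta=(1,\delta_2,\dots,\delta_m)$. Then $\R(U)=\F(\mu)$, where the field $\F:=\R(B_1)(\delta_2,\dots,\delta_m)$ is stably rational over $\R$. We have $\xi=\delta/\psi$, where $\psi:=\varepsilon q^{l-1}\mu$. As $q$ does not vanish on $\Sigma$, the function $\psi$ has a simple pole at $\mu=\infty$. Moreover,
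\[
\frac{\psi^2}{\omega^2}\,ta=(t\psi+1)^2-\Delta,\qquad \Delta:=1+t|\delta|^2 .
\]
Up to a square, $ta$ is therefore the norm from $E_0:=\F[\sqrt\Delta]$ of
\[
e:=\psi-\psi_0,\qquad \psi_0:=(\sqrt\Delta-1)/t .
\]

We check the sign condition of Lemma \ref{criterion} at a general real point $(p,\delta)$ with $\Delta>0$, for either value of $\sqrt\Delta$. Since $|\delta|\geq1$, we have $t>-1$. The point $\delta/\psi_0$ lies on the sphere $|\xi-e_1|^2=1+t$, so $|\psi_0|>|\delta|/c$.

On $\mathcal D$ the vector $\eta$ is a positive multiple of $\xi$, and each of them is injective on the fibre over $p$. So the points of the line $\eta=\delta/\mu$ which come from $\mathcal D$ form a segment around the origin. On this segment $1/\psi$ is an increasing function of $1/\mu$, running from $-c/|\delta|$ to $c/|\delta|$. At all but finitely many other points of the line we have $|\psi|<|\delta|/c$.

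Thus, as $\mu$ increases, $\psi$ first increases from $-\infty$ to $-|\delta|/c$, then stays between $-|\delta|/c$ and $|\delta|/c$, and finally increases from $|\delta|/c$ to $+\infty$. Hence $e$ changes sign exactly once, from negative to positive. By Lemma \ref{criterion} the variety $Y'$ is stably rational, and the proof is complete.
\end{proof}

\section{Counterexamples}\label{sec:ex}
We finish by showing that the restrictions on $X$ in Theorem \ref{main} are needed. Recall that classes of algebraic cycles modulo $2$ are preserved by pull-backs and push-forwards along regular mappings of compact non-singular varieties \cite{BH}.

\begin{obs}
Let $Y$ be a compact non-singular variety. Suppose that every continuous mapping into $Y$ from a compact variety of dimension at most $d$ is homotopic to a regular one. Then $H^i_{\mathrm{alg}}(Y;\Zt)=0$ for $0<i<d$.
\begin{proof}
Let $c\in H^i(Y)$ be non-zero. By the theorems of Thom and Nash-Tognoli, there are a compact non-singular variety $P$ of dimension $i$ and a continuous mapping $\varphi:P\to Y$ with $\langle\varphi^*c,[P]\rangle=1$. Let $C$ be a compact irreducible non-singular curve with two connected components $C_1,C_2$. Define $f:P\times C\to Y$ to be $\varphi$ on $P\times C_1$ and constant on $P\times C_2$. The push-forward to $C$ of the Poincar\'e dual of $f^*c$ is $[C_1]$, which is not algebraic. As $f$ is homotopic to a regular mapping, $c$ is not algebraic.
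\end{proof}
\end{obs}

The class of a point is algebraic. Hence no compact non-singular variety of positive dimension has the property of Theorem \ref{main} for all $d$ at once.

\begin{ex}
The compactness of $X$ is also essential. Let $h:\s^2\to Y$ be given by Theorem \ref{main} with $d\geq3$. Take $X:=\R^3\setminus\{0\}$ and $f(x):=h(x/|x|)$. Any regular mapping $X\to Y$ extends over the origin after blowing up, so its restriction to $\s^2$ is zero on $H_2(\,\cdot\,;\Zt)$. This is not the case for $f$. Hence $f$ is not homotopic to a regular mapping, and cannot be approximated by such mappings.
\end{ex}

\end{document}
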